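\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\V{\mathbb V}
\def\E{\mathbb E}
\def\D{\mathcal D}
\def\g{{\bf g}}
\def\ep{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The local limit of the $(BV,L^p)$-decomposition]{The local limit of the $(BV,L^p)$-decomposition, $p=1,2$, in Metric Random Walk Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the total variation of the heat kernel random walk, multiplied by $\sqrt{2\pi/t}$, $\Gamma$-converges to the local total variation in every finite measure space that carries a reversible diffusion with a carr\'e du champ. This includes all infinitesimally Hilbertian metric measure spaces of finite mass. No doubling, Poincar\'e or curvature condition is needed. The proof rests on a comparison inequality with universal constants. We deduce the convergence of the $(BV,L^p)$-decompositions, $p=1,2$, of their gradient flows and of the Cheeger constants. On flat tori of dimension at most seven, and for radially nonincreasing kernels, we also obtain uniform convergence of the $(BV,L^2)$-decomposition at the optimal second order rate, and convergence of the threshold for exact reconstruction when $p=1$.
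\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Preliminaries}

A metric random walk space $[X,d,m]$ consists of a Polish metric space and a Markov kernel $m=(m_x)_{x\in X}$ on it. If $m$ has a finite reversible measure $\nu$, the oscillation of a function is measured by
$$TV_m(u):=\frac12\int_X\int_X|u(y)-u(x)|\,dm_x(y)\,d\nu(x).$$
In this framework, which contains weighted graphs and nonlocal models with integrable kernels, Maz\'on, Solera and Toledo \cite{MST} studied the $(BV,L^p)$-decomposition $f=u+v$, where $u$ minimizes
\begin{equation}\label{model}
TV_m(u)+\frac{\lambda}{p}\int_X|u-f|^p\,d\nu,\qquad p=1,2 .
\end{equation}
They found the Euler--Lagrange equations and the gradient flows and, for $p=1$, described the thresholding parameters. Their theory is modelled on the local problems in which $\int|Du|$ takes the place of $TV_m(u)$. These are due to Rudin, Osher and Fatemi \cite{ROF} for $p=2$, and to Alliney \cite{Al} and Chan and Esedo\=glu \cite{CE} for $p=1$. A basic question is whether, and how fast, the local problems are recovered when the jumps become short.

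In $\R^N$ the rescaled nonlocal total variation converges to the local one, both pointwise and in the sense of $\Gamma$-convergence (\cite{BBM}, \cite{Da}, \cite{Po}; see \cite{Le}, \cite{MPPP}, \cite{EO} for the heat kernel). The corresponding flows converge as well \cite{AMRT}. Rates for Cheeger cuts were obtained in \cite{GMT}, and a quantitative framework for $\Gamma$-convergence, with applications to nonlocal denoising, has been proposed in \cite{DM}.

Outside the Euclidean setting the known results depend on the geometry. For heat kernels, $\Gamma$-convergence holds on closed weighted manifolds \cite{LL}, and the pointwise limit was computed in finite dimensional $RCD(K,N)$ spaces \cite{BPP}. Under doubling and Poincar\'e conditions, together with gradient bounds for the semigroup, the nonlocal and local quantities are known to be comparable up to constants (\cite{MMS}, \cite{ABCRST}). In general metric spaces the pointwise limit of such nonlocal functionals need not be a fixed multiple of the total variation \cite{LPZ}.

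Our aim is to identify the limit without any geometric hypothesis. Let $X$ carry a reversible diffusion with a carr\'e du champ $|\nabla u|^2$, let $TV$ be the relaxation of $\int|\nabla u|\,d\nu$, and let $m^t$ be the transition kernel at time $t$. Put
$$TV_t:=\sqrt{2\pi/t}\;TV_{m^t}.$$
The main result, Theorem~\ref{main}, assigns to every $u\in L^1(X,\nu)$ a function $R_tu$ such that
\begin{equation}\label{intro}
TV(R_tu)\le TV_t(u),\qquad \|R_tu-u\|_1\le 2\sqrt t\;TV_t(u).
\end{equation}
This holds for all $t>0$, with the same constants in all spaces. It implies that \emph{$TV_t$ always $\Gamma$-converges to $TV$} (Theorem~\ref{gamma}), even when the pointwise limit is different (Example~\ref{weights}). In Section~\ref{sec3} we deduce the convergence of both decompositions, of their gradient flows, of the Cheeger constant, of Meyer's norm and of the threshold at which a set vanishes.

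The closest earlier result is due to Neeman \cite{Ne}. He showed that a level set of the heat flow of $\chi_E$ is close to $E$ and has perimeter almost bounded by $TV_t(\chi_E)$. His proof uses the pointwise gradient bound of Bakry and Ledoux \cite{BL}, and therefore a lower bound on the curvature. We replace that bound by an exact identity (Lemma~\ref{identity}), which writes $TV_t(\chi_E)$ as an average of energies of Modica--Mortola type \cite{Mo}. The identity comes from Borell's Gaussian function \cite{Bo}. Mossel and Neeman \cite{MN} differentiated this function along the Ornstein--Uhlenbeck semigroup with a fixed correlation; here the correlation varies with time.

The order $\sqrt t$ in \eqref{intro} cannot be improved in general (Example~\ref{exponential}). In the flat case more is true, and for kernels that need not be Gaussian. In Section~\ref{sec4} we work on the torus $\T^N$, $2\le N\le7$, with a radially nonincreasing kernel of width $\ep$. For $f\in C^{1,1}$ we show that the local ROF solution $u$ solves the nonlocal problem \emph{exactly}, for a datum that differs from $f$ by $O(\ep^2)$ uniformly. Hence the nonlocal solution $u^\ep$ satisfies
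$$\|u^\ep-u\|_\infty\le C\ep^2,$$
and this rate is optimal (Theorem~\ref{uniform} and Example~\ref{ball}). We also obtain a uniform estimate on random geometric graphs, and the convergence of the threshold at which a set is reconstructed exactly. The proofs combine the regularization of level sets by graphs, as in \cite{ES}, with the nonlocal calibration associated with a foliation (\cite{Ca}, \cite{Pa}). We do not know whether the results of Section~\ref{sec4} hold for $N\ge8$.

\subsection{Metric Random Walk Spaces}

The metric plays no role below, and it may be taken bounded. We write $P_m(E):=TV_m(\chi_E)$ and $E_r(u):=\{u>r\}$. For an antisymmetric $\g\in L^\infty(X\times X,\nu\otimes m_x)$ we set $\dv_m\g(x):=\int_X\g(x,y)\,dm_x(y)$. We call such a $\g$ a \emph{calibration of $u$} if
$$\g(x,y)\in\sign(u(y)-u(x))\quad\text{a.e.},$$
where $\sign(0)=[-1,1]$. In that case Green's formula gives
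\begin{equation}\label{green}
TV_m(v)\ge-\int_Xv\,\dv_m\g\,d\nu\quad\text{for all }v\in L^1(X,\nu),\text{ with equality for }v=u.
\end{equation}
We use three facts from \cite[Sections 1 and 2]{MST}. None of them requires ergodicity.
\begin{itemize}
\item[(F1)] The coarea formula $TV_m(u)=\int_\R P_m(E_r(u))\,dr$ holds.
\item[(F2)] For $p=2$, a function $u$ is the unique minimizer of \eqref{model} if and only if it has a calibration $\g$ with $\dv_m\g=\lambda(u-f)$.
\item[(F3)] For $p=2$, the map $f\mapsto u$ preserves order and commutes with the addition of constants. In particular it does not increase $L^\infty$ distances.
\end{itemize}

\subsection{The Heat Kernel Random Walks}

In Sections~\ref{sec2} and~\ref{sec3}, $\nu$ is a finite Borel measure on a Polish space $X$, and $\D$ is a symmetric Dirichlet form on $L^2(X,\nu)$ whose domain $\V$ contains the constants. Our only assumption is that $\D$ is a diffusion with a carr\'e du champ (see \cite{BH}). This means that there is a symmetric nonnegative bilinear map $\Gamma:\V\times\V\to L^1(X,\nu)$ such that
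$$\D(u,v)=\frac12\int_X\Gamma(u,v)\,d\nu,\qquad \Gamma(F(u_1,\dots,u_k),v)=\sum_{i}\partial_iF(u_1,\dots,u_k)\,\Gamma(u_i,v)$$
for every $F\in C^1(\R^k)$ with bounded gradient. We write $|\nabla u|:=\Gamma(u,u)^{1/2}$ and
$$TV(u):=\inf\Big\{\liminf_n\int_X|\nabla u_n|\,d\nu\ :\ u_n\in\V,\ u_n\to u\text{ in }L^1(X,\nu)\Big\}.$$
This functional is sublinear and lower semicontinuous on $L^1$, and it vanishes on constants. It is therefore a supremum of continuous linear functionals. In particular it is weakly lower semicontinuous, and $TV(\int v_r\,dr)\le\int TV(v_r)\,dr$ for Bochner integrals in $L^1$. We also write $TV_0:=TV$.

\begin{example}
(1) Let $X$ be a bounded Lipschitz domain, $\V=H^1(X)$ and $\Gamma(u,v)=\nabla u\cdot\nabla v$. Then $TV$ is the usual total variation. The assumption also covers weights, measurable uniformly elliptic coefficients, compact sub-Riemannian manifolds and the Wiener space.

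(2) Let $(X,d)$ be any complete separable metric space with a finite measure whose Cheeger energy is quadratic. This energy satisfies our assumption \cite{AGS2}. Lipschitz functions are dense in energy \cite{AGS1}, so $TV$ is the usual metric total variation of \cite{AD}.
\end{example}

Let $(S_t)$ be the Markov semigroup of $\D$; in $\R^N$ its generator would be $\frac12\Delta$. Let $m^t$ be a kernel that represents $S_t$. Then $[X,d,m^t]$ is a metric random walk space with reversible measure $\nu$. Since $S_t$ is self-adjoint and $S_t1=1$,
\begin{equation}\label{per}
P_{m^t}(E)=\int_X\chi_E(\chi_E-S_t\chi_E)\,d\nu=\frac12\|S_t\chi_E-\chi_E\|_1=\int_XS_{t/2}\chi_E\,(1-S_{t/2}\chi_E)\,d\nu .
\end{equation}
By the spectral theorem this quantity is nondecreasing in $t$.

\section{The Total Variation of the Heat Kernel Random Walks}\label{sec2}

\subsection{The Comparison Inequality}

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $I:=\varphi\circ\Phi^{-1}$. Fix $t>0$. For $0<s\le t/2$ and $0\le a\le1$, define
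$$\Theta(s,a):=\Phi\Big(\sqrt{\tfrac{t}{t-s}}\;\Phi^{-1}(a)\Big),\qquad \sigma_s:=\sqrt{\tfrac{s(t-s)}{t}},$$
with $\Theta(s,0)=0$ and $\Theta(s,1)=1$.

\begin{lemma}\label{identity}
Let $a_0$ be measurable with values in $[\delta,1-\delta]$, where $\delta>0$. Put $a_s:=S_sa_0$ and $b_s:=\Theta(s,a_s)$. Then
\begin{equation}\label{id}
\sqrt{2\pi t}\int_Xa_{t/2}(1-a_{t/2})\,d\nu=\int_0^{t/2}\!\!\int_X\Big(\frac{I(b_s)}{\sigma_s}+\sigma_s\frac{|\nabla b_s|^2}{I(b_s)}\Big)\,d\nu\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Write $\kappa:=\sqrt{s/(t-s)}$, $q:=\Phi^{-1}(a)$ and $\tilde q:=q\sqrt{1+\kappa^2}$. Thus $\Theta=\Phi(\tilde q)$ and $I(\Theta)=\varphi(\tilde q)$. Define
$$\Psi(s,a):=\frac1\pi\int_0^{\kappa}\frac{e^{-q^2(1+k^2)/2}}{1+k^2}\,dk .$$
Since $\kappa'/(1+\kappa^2)=1/(2\sqrt{s(t-s)})$, we have
\begin{equation}\label{psis}
\partial_s\Psi=\frac{e^{-\tilde q^2/2}}{2\pi\sqrt{s(t-s)}}=\frac1{\sqrt{2\pi t}}\,\frac{I(\Theta)}{\sigma_s}.
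\end{equation}
Next, $dq/da=1/\varphi(q)$, so
$$\partial_a\Psi=-\frac{q}{\pi\varphi(q)}\int_0^\kappa e^{-q^2(1+k^2)/2}\,dk=1-2\Phi(\kappa q).$$
We now use the relations
$$\varphi(q)\varphi(\kappa q)=\frac{\varphi(\tilde q)}{\sqrt{2\pi}},\qquad \partial_a\Theta=\sqrt{1+\kappa^2}\,\frac{\varphi(\tilde q)}{\varphi(q)},\qquad \frac{\kappa}{1+\kappa^2}=\frac{\sigma_s}{\sqrt t}.$$
They give
\begin{equation}\label{psiaa}
-\frac12\,\partial_{aa}\Psi=\kappa\,\frac{\varphi(\kappa q)}{\varphi(q)}=\frac{\sigma_s}{\sqrt{2\pi t}}\,\frac{(\partial_a\Theta)^2}{I(\Theta)}.
\end{equation}
As $s\to0$, $\Psi(s,\cdot)\to0$ uniformly. At $s=t/2$ we have $\kappa=1$, so $\partial_a\Psi=1-2a$. Since $\Psi\to0$ as $a\to0$, this gives $\Psi(t/2,a)=a(1-a)$.

The functions $a_s$ take values in $[\delta,1-\delta]$, where $\Psi$ and $\Theta$ are smooth. For $s>0$ the curve $s\mapsto a_s$ is $C^1$ in $\V$, and $\int v\,\partial_sa_s\,d\nu=-\D(v,a_s)$ for all $v\in\V$. Taking $v=\partial_a\Psi(s,a_s)$ and applying the chain rule,
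$$\frac{d}{ds}\int_X\Psi(s,a_s)\,d\nu=\int_X\Big(\partial_s\Psi(s,a_s)-\frac12\,\partial_{aa}\Psi(s,a_s)\,|\nabla a_s|^2\Big)\,d\nu .$$
Insert \eqref{psis} and \eqref{psiaa}, note that $|\nabla b_s|=\partial_a\Theta(s,a_s)|\nabla a_s|$, and integrate over $(0,t/2)$.
\end{proof}

The integrand in \eqref{id} is at least $2|\nabla b_s|$. For the heat flow of a Euclidean half-space the two are equal at every point, which is why no constant is lost in what follows.

For a measurable set $E$ and for $u\in L^1(X,\nu)$ we define
$$B_t(E):=\frac2t\int_0^{t/2}\Theta(s,S_s\chi_E)\,ds,\qquad R_tu:=\int_\R\big(B_t(E_r(u))-\chi_{(-\infty,0)}(r)\big)\,dr .$$

\begin{theorem}\label{main}
For every $t>0$ and $u\in L^1(X,\nu)$, the function $R_tu$ belongs to $L^1(X,\nu)$, takes its values between ${\rm ess\,inf}\,u$ and ${\rm ess\,sup}\,u$, and satisfies
$$TV(R_tu)\le TV_t(u),\qquad \|R_tu-u\|_1\le2\sqrt t\;TV_t(u).$$
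\end{theorem}

\begin{proof}
We begin with a set $E$. Apply Lemma~\ref{identity} to $a_0=\delta+(1-2\delta)\chi_E$. We obtain
$$TV\Big(\frac2t\int_0^{t/2}b_s\,ds\Big)\le\frac2t\int_0^{t/2}\!\!\int_X|\nabla b_s|\,d\nu\,ds\le\sqrt{\frac{2\pi}t}\int_Xa_{t/2}(1-a_{t/2})\,d\nu .$$
Let $\delta\to0$. By dominated convergence, lower semicontinuity and \eqref{per},
\begin{equation}\label{set1}
TV(B_t(E))\le TV_t(\chi_E).
\end{equation}

We have $\Theta(s,a)\le a$ for $a\le\frac12$, and hence $\Theta(s,a)\le2a$ for all $a$. By symmetry, $1-\Theta(s,a)\le2(1-a)$. It follows that $|\Theta(s,S_s\chi_E)-\chi_E|\le2|S_s\chi_E-\chi_E|$. By \eqref{per} and the monotonicity in time,
\begin{equation}\label{set2}
\|B_t(E)-\chi_E\|_1\le4P_{m^t}(E)\le2\sqrt t\;TV_t(\chi_E).
\end{equation}

The same bounds on $\Theta$ give $\|B_t(E)\|_1\le2\nu(E)$ and $\|1-B_t(E)\|_1\le2\nu(X\setminus E)$. Also $r\mapsto B_t(E_r(u))$ is monotone. Thus $R_tu$ is a Bochner integral in $L^1$. The bounds on its values follow from $0\le B_t\le1$, $B_t(\emptyset)=0$ and $B_t(X)=1$. Finally,
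$$R_tu-u=\int_\R\big(B_t(E_r(u))-\chi_{E_r(u)}\big)\,dr .$$
Both inequalities now follow by integrating \eqref{set1} and \eqref{set2} over the sets $E_r(u)$ and using (F1).
\end{proof}

\subsection{$\Gamma$-Convergence}

We next prove the upper bound for functions in $\V$.

\begin{lemma}\label{upper}
If $u\in\V$, then $\displaystyle\limsup_{t\to0}TV_t(u)\le\int_X|\nabla u|\,d\nu$.
\end{lemma}

\begin{proof}
Let $\mu_t:=\nu\otimes m^t_x$ and $Z_t(x,y):=(u(y)-u(x))/\sqrt t$, so that $TV_t(u)=\sqrt{\pi/2}\int|Z_t|\,d\mu_t$. By the spectral theorem,
\begin{equation}\label{l2}
\int|v(y)-v(x)|^2\,d\mu_t\le2t\,\D(v,v)\qquad\text{for }v\in\V .
\end{equation}
In particular $\|Z_t\|_{L^2(\mu_t)}\le\|\nabla u\|_2$.

Fix a nonzero $\eta\in\V$ with $0\le\eta\le1$, and fix $k>0$. Put $v_1:=\eta\cos(ku/\sqrt t)$ and $v_2:=\eta\sin(ku/\sqrt t)$. By the chain rule,
$$\sum_i\|v_i\|_2^2=\|\eta\|_2^2,\qquad t\sum_i\D(v_i,v_i)=t\,\D(\eta,\eta)+\frac{k^2}2\|\eta\nabla u\|_2^2 .$$
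Jensen's inequality, applied to the sum of the spectral measures of $v_1$ and $v_2$, gives
$$\int\eta(x)\eta(y)\cos(kZ_t)\,d\mu_t=\sum_i\int_Xv_i\,S_tv_i\,d\nu\ge\|\eta\|_2^2\exp\Big(-\frac{t\,\D(\eta,\eta)+\frac{k^2}2\|\eta\nabla u\|_2^2}{\|\eta\|_2^2}\Big).$$
Since $\int\eta(x)\eta(y)\,d\mu_t\le\|\eta\|_2^2$, we get
$$\limsup_{t\to0}\int\eta(x)\eta(y)(1-\cos kZ_t)\,d\mu_t\le\|\eta\|_2^2\Big(1-\exp\Big(-\frac{k^2\|\eta\nabla u\|_2^2}{2\|\eta\|_2^2}\Big)\Big).$$
The integral on the left is at most $\min\{2\nu(X),k^2\|\nabla u\|_2^2\}$ for every $t$. We may therefore multiply by $2/(\pi k^2)$, integrate in $k$ and use the reverse Fatou lemma. From
$$\frac2\pi\int_0^\infty\frac{1-\cos kz}{k^2}\,dk=|z|,\qquad\frac2\pi\int_0^\infty\frac{1-e^{-k^2z^2/2}}{k^2}\,dk=\sqrt{\frac2\pi}\,|z|,$$
we conclude that
\begin{equation}\label{eta}
\limsup_{t\to0}\int\eta(x)\eta(y)|Z_t|\,d\mu_t\le\sqrt{2/\pi}\;\|\eta\|_2\,\|\eta\nabla u\|_2 .
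\end{equation}

Let $A$ be measurable. We have
$$|\chi_A(x)-\eta(x)\eta(y)|\le2|\chi_A(x)-\eta(x)|+|\eta(x)-\eta(y)|.$$
By \eqref{l2} and the Cauchy--Schwarz inequality, replacing $\eta(x)\eta(y)$ with $\chi_A(x)$ changes the left side of \eqref{eta} by at most $2\|\chi_A-\eta\|_2\|\nabla u\|_2$. Taking $\eta=S_{1/j}\chi_A$ and letting $j\to\infty$, we find
$$\limsup_{t\to0}\int_{A\times X}|Z_t|\,d\mu_t\le\sqrt{2/\pi}\;\nu(A)^{1/2}\|\chi_A\nabla u\|_2 .$$
Sum this over the sets $\{j\theta\le|\nabla u|<(j+1)\theta\}$, $0\le j<n$, and $\{|\nabla u|\ge n\theta\}$. The result is
$$\limsup_{t\to0}TV_t(u)\le\int_X|\nabla u|\,d\nu+\theta\,\nu(X)+\nu(\{|\nabla u|\ge n\theta\})^{1/2}\|\nabla u\|_2 .$$
Let $n\to\infty$ and then $\theta\to0$.
\end{proof}

\begin{theorem}\label{gamma}
The following statements hold as $t\to0$.
\begin{itemize}
\item[(i)] If $u_t\rightharpoonup u$ weakly in $L^1(X,\nu)$, then $TV(u)\le\liminf TV_t(u_t)$.
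\item[(ii)] If $p\in\{1,2\}$ and $u\in L^p(X,\nu)$, there are $u_t\to u$ in $L^p(X,\nu)$ with $TV_t(u_t)\to TV(u)$.
\item[(iii)] Suppose that $\{v:\|v\|_1+TV(v)\le1\}$ is compact in $L^1(X,\nu)$. If $t_j\to0$ and $\|u_j\|_1+TV_{t_j}(u_j)$ is bounded, then $(u_j)$ is relatively compact in $L^1(X,\nu)$.
\end{itemize}
In particular $TV_t$ $\Gamma$-converges to $TV$ in $L^1(X,\nu)$, and it converges in the sense of Mosco in $L^2(X,\nu)$.
\end{theorem}

\begin{proof}
Along any sequence on which $TV_t(u_t)$ is bounded, Theorem~\ref{main} gives $R_tu_t-u_t\to0$ in $L^1$ and $TV(R_tu_t)\le TV_t(u_t)$. This proves (iii). It also proves (i), since $TV$ is weakly lower semicontinuous.

For (ii) we may assume $TV(u)<\infty$, by (i). Composition with a smooth $1$-Lipschitz truncation does not increase $|\nabla v|$. Hence a diagonal argument gives $v_n\in\V$ with $v_n\to u$ in $L^p$ and $\limsup_n\int|\nabla v_n|\,d\nu\le TV(u)$. By Lemma~\ref{upper} there are $t_n\downarrow0$ such that $TV_t(v_n)\le\int|\nabla v_n|\,d\nu+1/n$ for $t\le t_n$. Set $u_t:=v_n$ for $t_{n+1}<t\le t_n$, and use (i) for the opposite inequality.
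\end{proof}

The constant family $u_t=u$ does not always work in (ii).

\begin{example}\label{weights}
Let $X=[-1,1]$ and $|\nabla u|=|u'|$. Let $\nu$ have density $1$ on $E:=[-1,0)$ and density $2$ on $[0,1]$. Then $TV(\chi_E)=1$. Let $\theta_t$ solve the heat equation on $(0,1)$ with initial value $1$, a Dirichlet condition at $0$ and a Neumann condition at $1$. Matching values and fluxes at $0$, we see that $S_t\chi_E$ equals $\frac13+\frac23\theta_t(-x)$ on $E$ and $\frac13-\frac13\theta_t(x)$ outside $E$. Therefore
$$P_{m^t}(E)=\frac23\int_0^1(1-\theta_t)\,dx\sim\frac23\sqrt{2t/\pi},$$
and $TV_t(\chi_E)\to\frac43$.
\end{example}

A lower curvature bound rules this out. The next result extends the formula for the total variation in \cite{BPP} to infinite dimensional spaces of finite mass. The upper bound is Ledoux's argument \cite{Le}.

\begin{corollary}\label{rcd}
Let $X$ be an $RCD(-K,\infty)$ space of finite mass, where $K\ge0$. Then $TV_t\le e^{Kt/2}\,TV$, and $TV_t(u)\to TV(u)$ as $t\to0$ for every $u\in L^1(X,\nu)$.
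\end{corollary}

\begin{proof}
The gradient estimate of \cite[Section 3]{DPM}, applied to $\chi_E-\frac12$, gives $|\nabla S_s\chi_E|\le e^{Ks/2}/\sqrt{2\pi s}$. Hence, for $v\in\V$,
$$\int_X\chi_E(v-S_tv)\,d\nu=\int_0^t\D(S_s\chi_E,v)\,ds\le e^{Kt/2}\sqrt{\frac t{2\pi}}\int_X|\nabla v|\,d\nu .$$
Given $u\in\V$, take $E=E_r(u)$ and $v=\zeta_j(u-r)$, where $\zeta_j$ are smooth nondecreasing steps from $0$ to $1$ that converge pointwise to $\chi_{(0,\infty)}$. Let $j\to\infty$ and integrate in $r$. Fatou's lemma and (F1) give $TV_t(u)\le e^{Kt/2}\int|\nabla u|\,d\nu$. Since $TV_t$ is continuous on $L^1$, the first claim follows. The second follows from the first and Theorem~\ref{gamma}(i).
\end{proof}

\section{The Local Limit of the $(BV,L^p)$-Decomposition}\label{sec3}

We consider the functionals $TV_t(u)+\frac\lambda p\|u-f\|_p^p$ for $t\ge0$. For $t>0$ this is problem \eqref{model} for $m^t$, with fidelity parameter $\lambda\sqrt{t/2\pi}$.

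\subsection{The ROF Model and the Gradient Descent Method}

\begin{theorem}\label{rof}
Let $f\in L^2(X,\nu)$ and $\lambda>0$, and let $u_t$ minimize $TV_t(u)+\frac\lambda2\|u-f\|_2^2$. Then $u_t\to u_0$ in $L^2(X,\nu)$ as $t\to0$. If $0\le f\le1$, then
\begin{equation}\label{rofrate}
\|u_t-u_0\|_2^2\le\frac{\lambda\,\nu(X)}4\sqrt t+\frac{TV_t(u_0)-TV(u_0)}{\lambda}.
\end{equation}
In an $RCD(-K,\infty)$ space the last term is at most $(e^{Kt/2}-1)\,\nu(X)/8$.
\end{theorem}

\begin{proof}
By Theorem~\ref{gamma}(ii), the upper limit of the minimum values is at most the minimum for $t=0$. The family $(u_t)$ is bounded in $L^2$. By Theorem~\ref{gamma}(i) and the weak lower semicontinuity of the norm, every weak cluster point equals $u_0$, and $\|u_t-f\|_2\to\|u_0-f\|_2$. So the convergence is strong.

Suppose $0\le f\le1$. Truncation shows that $0\le u_t\le1$. Comparison with the constant $\frac12$ gives $TV_t(u_t)\le\lambda\nu(X)/8$ for all $t\ge0$. Put $g_t:=\lambda(f-u_t)$. Since $g_t\in\partial TV_t(u_t)$ and $TV_t$ is sublinear, $\int g_tv\,d\nu\le TV_t(v)$ for all $v\in L^2$, with equality for $v=u_t$. As $|g_0|\le\lambda$, Theorem~\ref{main} yields
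$$\int_Xg_0u_t\,d\nu\le TV(R_tu_t)+\lambda\|R_tu_t-u_t\|_1\le(1+2\lambda\sqrt t)\,TV_t(u_t).$$
Consequently
$$\lambda\|u_t-u_0\|_2^2=\int_X(g_0-g_t)(u_t-u_0)\,d\nu\le2\lambda\sqrt t\;TV_t(u_t)+TV_t(u_0)-TV(u_0).$$
This proves \eqref{rofrate}. The last statement follows from Corollary~\ref{rcd}.
\end{proof}

\begin{theorem}
Let $p\in\{1,2\}$, $f\in L^p(X,\nu)$, $\lambda\ge0$ and $\bar v\in L^2(X,\nu)$. Let $\tau\mapsto v_t(\tau)$ be the gradient flow in $L^2(X,\nu)$ of $TV_t(v)+\frac\lambda p\|v-f\|_p^p$ that starts at $\bar v$. Then, for every $T>0$,
$$\sup_{0\le\tau\le T}\|v_t(\tau)-v_0(\tau)\|_2\to0\qquad\text{as }t\to0.$$
\end{theorem}

\begin{proof}
The fidelity term is convex and continuous on $L^2$. By Theorem~\ref{gamma} the functionals therefore converge in the sense of Mosco, and their domains are dense. Mosco convergence implies the strong convergence of the resolvents of the subdifferentials \cite[Chapter 3]{At}. This in turn implies the locally uniform convergence of the semigroups \cite[Theorem 3.16]{Br}.
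\end{proof}

\subsection{The Model with $L^1$-fidelity Term}

Let $\mathcal E_t(f,\lambda)$ be the infimum of $TV_t(u)+\lambda\|u-f\|_1$ over $u\in L^1(X,\nu)$.

\begin{theorem}
Let $f\in L^1(X,\nu)$ and $\lambda>0$. Then
$$\mathcal E_0(f,\lambda)\le(1+2\lambda\sqrt t)\,\mathcal E_t(f,\lambda)\quad\text{for all }t>0,\qquad\lim_{t\to0}\mathcal E_t(f,\lambda)=\mathcal E_0(f,\lambda).$$
Every family of minimizers $(u_t)_{t>0}$ is weakly relatively compact in $L^1(X,\nu)$, and its cluster points as $t\to0$ are minimizers for $t=0$. Under the assumption of Theorem~\ref{gamma}(iii), the convergence to these cluster points is strong.
\end{theorem}

\begin{proof}
For the inequality, use $R_tu$ as a competitor in the local problem. The limit then follows from Theorem~\ref{gamma}(ii).

Let $k>0$. Since $TV_t(u_t\wedge k)\le TV_t(u_t)$, minimality gives $\|u_t-f\|_1\le\|u_t\wedge k-f\|_1$. Subtracting $\|u_t\wedge k-f\wedge k\|_1$ from both sides leaves
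$$\|(u_t-k)^+-(f-k)^+\|_1\le\|(f-k)^+\|_1 .$$
Hence $\|(u_t-k)^+\|_1\le2\|(f-k)^+\|_1$, and the same holds for $-u_t$ and $-f$. Thus $(u_t)$ is uniformly integrable. The remaining assertions follow from Theorem~\ref{gamma}(i) and (iii).
\end{proof}

\subsection{Thresholding Parameters}

For $Q:L^1(X,\nu)\to\R$, let $C_t(Q)\in[0,\infty]$ be the least $C\ge0$ such that $Q(u)\le C\,TV_t(u)$ whenever $TV_t(u)<\infty$. Three choices of $Q$ are of interest.
\begin{itemize}
\item If $Q(u)=\min_{c\in\R}\|u-c\|_1$, then $C_t(Q)=1/h_t$, where $h_t$ is the Cheeger constant of the space.
\item If $Q(u)=\int gu\,d\nu$ with $g\in L^\infty$, then $C_t(Q)$ is Meyer's norm of $g$.
\item If $Q(u)=\nu(\Omega)-\|u-\chi_\Omega\|_1$, then $1/C_t(Q)$ is the largest $\lambda$ for which $0$ minimizes $TV_t(u)+\lambda\|u-\chi_\Omega\|_1$. Up to normalization, this is the thresholding parameter $\lambda^0(\Omega)$ of \cite{MST}.
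\end{itemize}

\begin{theorem}\label{constants}
If $Q$ is $\ell$-Lipschitz on $L^1(X,\nu)$, then $C_t(Q)\le C_0(Q)+2\ell\sqrt t$ for all $t>0$, and $C_t(Q)\to C_0(Q)$ as $t\to0$.
\end{theorem}

\begin{proof}
If $C_0(Q)<\infty$, Theorem~\ref{main} gives
$$Q(u)\le Q(R_tu)+2\ell\sqrt t\;TV_t(u)\le\big(C_0(Q)+2\ell\sqrt t\big)TV_t(u).$$
Conversely, suppose $C_{t_j}(Q)\le C<\infty$ along some sequence $t_j\to0$. Applying this bound to the functions of Theorem~\ref{gamma}(ii), we get $C_0(Q)\le C$.
\end{proof}

The order $\sqrt t$ is attained even in a fixed space of nonnegative curvature.

\begin{example}\label{exponential}
Let $X=\R$, $d\nu=\frac12e^{-|x|}dx$ and $|\nabla u|=|u'|$, so that $h_0=1$. Let $E=(0,\infty)$ and let $\tau$ be the hitting time of $0$. By symmetry $P_{m^t}(E)=\frac14F(t)$, where
$$F(t):=\int_0^\infty e^{-x}\,\mathbb P_x(\tau\le t)\,dx .$$
Since $\E_xe^{-\theta\tau}=\exp\big(-x(\sqrt{2\theta+1/4}-1/2)\big)$, the Laplace transform of $F'$ is $(1/2+\sqrt{2\theta+1/4})^{-1}$. Hence $F'(t)=(2\pi t)^{-1/2}e^{-t/8}-\frac14\,{\rm erfc}\sqrt{t/8}$, and
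$$h_t\le2\,TV_t(\chi_E)=1-\tfrac18\sqrt{2\pi t}+O(t).$$
\end{example}

\section{Second Order Convergence on the Torus}\label{sec4}

In this section $X=\T^N=\R^N/\mathbb Z^N$ with $2\le N\le7$, $\nu$ is the Lebesgue measure, and $0<\ep<1$. Let $J$ be a radial, radially nonincreasing probability density on $\R^N$ with $\int|\xi|^3J(\xi)\,d\xi<\infty$. Let $m_x$ be the law of $x+\ep\xi$, where $\xi$ has density $J$, and set
$$c_J:=\frac12\int_{\R^N}|\xi_1|J(\xi)\,d\xi,\qquad TV^\ep:=\frac1{c_J\ep}\,TV_m .$$
For the standard Gaussian density, $TV^\ep=TV_{\ep^2}$. It is classical that $TV^\ep(v)\to TV(v)$ for every $v\in L^1(\T^N)$ (\cite{BBM}, \cite{Da}).

\subsection{The Nonlocal Mean Curvature of Graphs}

We first add one dimension. The density $J$ is a mixture of uniform laws on centred balls. The uniform law on a sphere of $\R^{N+2}$ projects onto the uniform law on the ball of $\R^N$ with the same radius. Keeping $N+1$ coordinates, we obtain a rotation invariant random vector $\Xi=(\xi,\zeta)\in\R^N\times\R$ such that $\xi$ has density $J$. Rotation invariance gives $\E|\Xi|^3<\infty$ and
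\begin{equation}\label{cJ}
c_J=\beta_N\,\E|\Xi|,\qquad \beta_N:=\frac{|\mathbb S^{N-1}|}{N|\mathbb S^N|}.
\end{equation}

Let $\rho_z$ be the conditional law of $\zeta$ given that $\ep\xi=z$ modulo $\mathbb Z^N$. We can choose it symmetric and such that $\rho_{-z}=\rho_z$. For $w\in C^\infty(\T^N)$ define
$$H_w:=\dv\frac{\nabla w}{\sqrt{1+|\nabla w|^2}},\qquad \g_w(x,y):=\int_\R{\rm sgn}\big(w(y)-w(x)-\ep\zeta\big)\,d\rho_{y-x}(\zeta),$$
where ${\rm sgn}(0)=0$. Then $\g_w$ is antisymmetric and $|\g_w|\le1$.

Regard $w$ as a periodic function on $\R^N$, and let $U\subset\R^{N+1}$ be its epigraph. Let $A_r(x)$ be the mean value of $1-2\chi_U$ on the sphere of radius $r$ centred at $(x,w(x))$. By rotation invariance,
\begin{equation}\label{divA}
\dv_m\g_w(x)=\E\,{\rm sgn}\big(w(x+\ep\xi)-w(x)-\ep\zeta\big)=\E\,A_{\ep|\Xi|}(x).
\end{equation}
The point of the next two lemmas is that their constants do not depend on $\|\nabla w\|_\infty$. The first is a standard consequence of the regularity theory for minimal surfaces, and it is the only place where $N\le7$ is used.

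\begin{lemma}\label{graph}
For every $\Lambda>0$ there are $r_0,C>0$, depending only on $N$ and $\Lambda$, with the following property. Suppose $|H_w|\le\Lambda$ and $Z\in\partial U$. Then, after a rigid motion that takes $Z$ to $0$, the set $U$ coincides in $B_{r_0}\times(-r_0,r_0)$ with the epigraph of a function $h$ such that $h(0)=0$, $\nabla h(0)=0$ and $\|h\|_{C^{1,1/4}(B_{r_0})}\le C$.
\end{lemma}

\begin{proof}
The unit field $(\nabla w,-1)/\sqrt{1+|\nabla w|^2}$ on $\R^{N+1}$ extends the outer normal of $U$ and has divergence $H_w$. By the divergence theorem, $U$ is a $\Lambda$-minimizer of the perimeter.

Suppose the statement fails for $r_0=1/j$ and $C=j$, with sets $U_j$ and points $Z_j$. The sets $j(U_j-Z_j)$ are $\Lambda/j$-minimizers. By \cite[Chapter 21]{Ma}, a subsequence converges to an entire perimeter minimizer that has $0$ on its boundary and is mapped into itself by upward translations. For $N\le7$ every such set is a half-space; this is Bernstein's theorem for generalized graphs \cite[Chapter 17]{Gi}. By the $C^{1,\gamma}$ regularity theorem for small excess \cite[Chapter 26]{Ma}, the rescaled boundaries are, for large $j$, single graphs in any fixed ball, and their $C^{1,1/4}$ norms tend to zero. This contradicts the choice of $U_j$.
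\end{proof}

\begin{lemma}\label{consistency}
Let $|H_w|\le\Lambda$. The constants below depend only on $N$, $J$, $\Lambda$ and $\alpha$.
\begin{itemize}
\item[(a)] If $0<\alpha<2$, then $\|\dv_m\g_w\|_\infty\le c_J\ep\,(\|H_w\|_\infty+C\ep^\alpha)$.
\item[(b)] Let $0<\alpha\le2$ and suppose that $H_w(x)=F(x,w(x))$. Assume that for each $Z\in\R^{N+1}$ there is a vector $e$ with $|e|\le\Lambda$ and
$$|F(Z+Y)-F(Z)-e\cdot Y|\le\Lambda|Y|^\alpha\qquad\text{for }|Y|\le1.$$
Then $\|\dv_m\g_w-c_J\ep H_w\|_\infty\le C\ep^{1+\alpha}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x$ and take $h$ from Lemma~\ref{graph} at $Z=(x,w(x))$. Let $H(y)$ be the mean curvature of $\partial U$ at $(y,h(y))$. Then $H(0)=H_w(x)$, $|H|\le\|H_w\|_\infty$, and
\begin{equation}\label{pmc}
\Delta h-\frac{D^2h(\nabla h,\nabla h)}{1+|\nabla h|^2}=H\sqrt{1+|\nabla h|^2}.
\end{equation}
We view this as a uniformly elliptic linear equation with H\"older coefficients. In case (a) put $\gamma:=(1+\alpha)/3$; the interior $L^p$ estimates \cite[Chapter 9]{GT} bound $h$ in $W^{2,N/(1-\gamma)}(B_{r_0/2})$. In case (b) put $\gamma:=1$; the Schauder estimates \cite[Chapter 6]{GT} bound $h$ in $C^2(B_{r_0/2})$. In both cases, for $r\le r_0/2$,
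\begin{equation}\label{hest}
\sup_{B_r}|\nabla h|\le Cr^\gamma,\qquad\frac1{|B_r|}\int_{B_r}|D^2h|\le Cr^{\gamma-1}.
\end{equation}

Let $r\le r_1$, where $r_1$ is small and depends only on the stated constants. For $\theta\in\mathbb S^{N-1}$, consider the meridian $\phi\mapsto(r\cos\phi\;\theta,\,r\sin\phi)$, $|\phi|\le\pi/2$. By \eqref{hest} it crosses the graph of $h$ exactly once, at an angle $\phi(\theta)=O(r^\gamma)$. At that angle,
$$r\sin\phi(\theta)=h(r\cos\phi(\theta)\,\theta)=h(r\theta)+O(r^{1+3\gamma}).$$
Since $\int_0^\phi\cos^{N-1}=\sin\phi+O(|\phi|^3)$, we obtain
$$A_r(x)=\frac2{|\mathbb S^N|}\int_{\mathbb S^{N-1}}\int_0^{\phi(\theta)}\cos^{N-1}\tau\,d\tau\,d\theta=\frac2{|\mathbb S^N|\,r}\int_{\mathbb S^{N-1}}h(r\theta)\,d\theta+O(r^{3\gamma}).$$

Let $\bar H(\varrho)$ be the mean of $H$ over $B_\varrho$. By \eqref{pmc} and \eqref{hest}, the mean of $\Delta h$ over $B_\varrho$ is $\bar H(\varrho)+O(\varrho^{3\gamma-1})$. The derivative at $\varrho$ of the spherical mean of $h$ is $\varrho/N$ times the mean of $\Delta h$ over $B_\varrho$. Therefore
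\begin{equation}\label{Ar}
A_r(x)=\frac{2\beta_N}r\int_0^r\varrho\,\bar H(\varrho)\,d\varrho+O(r^{3\gamma}).
\end{equation}

In case (a), \eqref{Ar} gives $|A_r(x)|\le\beta_Nr\|H_w\|_\infty+Cr^{1+\alpha}$. In case (b) we have $\bar H(\varrho)=H_w(x)+O(\varrho^\alpha)$, because linear functions of $y$ have zero mean and $h(y)=O(|y|^2)$. Thus $|A_r(x)-\beta_NrH_w(x)|\le Cr^{1+\alpha}$. For $r>r_1$ both estimates hold after increasing $C$, since $|A_r|\le1$. Now put $r=\ep|\Xi|$, take expectations, and use \eqref{cJ} and \eqref{divA}.
\end{proof}

We will apply this lemma to the following approximations. Let $f$ be bounded, let $f_\delta$ be its mollification at scale $\delta\in(0,1)$, and let $G$ be smooth with $G'(0)=0$ and $0<G''\le C$. The functional
\begin{equation}\label{reg}
\int_{\T^N}\sqrt{\delta^2+|\nabla v|^2}\,dx+\int_{\T^N}G(v-f_\delta)\,dx
\end{equation}
has a smooth minimizer $v_\delta$. It takes values between $\inf f$ and $\sup f$, and
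\begin{equation}\label{regEL}
H_{v_\delta/\delta}=G'(v_\delta-f_\delta).
\end{equation}
To see this, modify the first integrand for $|\nabla v|>\|\nabla f_\delta\|_\infty+1$ so that it is smooth and uniformly convex, with bounded Hessian. The modified problem has a smooth minimizer. The comparison principle, applied to constants and to translates, gives the bounds on its values and $|\nabla v_\delta|\le\|\nabla f_\delta\|_\infty$. So it solves \eqref{regEL}, and by convexity it minimizes \eqref{reg}.

\begin{remark}\label{limit}
Suppose that $v_\delta\to u$ a.e.\ along a sequence $\delta\to0$. Then $\g_{v_\delta/\delta}(x,y)\to1$ for almost all pairs with $u(y)>u(x)$. Hence a subsequence of $\g_{v_\delta/\delta}$ converges weakly$^*$ to a calibration $\g$ of $u$, and $\dv_m\g_{v_\delta/\delta}$ converges weakly$^*$ to $\dv_m\g$.
\end{remark}

\subsection{The $m$-ROF Model}

We write $C^\alpha$ for $C^{0,\alpha}$ if $0<\alpha\le1$, and for $C^{1,\alpha-1}$ if $1<\alpha\le2$.

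\begin{theorem}\label{uniform}
Let $0<\alpha\le2$, $f\in C^\alpha(\T^N)$ and $\lambda>0$. Let $u$ and $u^\ep$ minimize $TV(v)+\frac\lambda2\|v-f\|_2^2$ and $TV^\ep(v)+\frac\lambda2\|v-f\|_2^2$, respectively. Then there is $f^\ep$ with $\|f^\ep-f\|_\infty\le C\ep^\alpha$ such that $u$ minimizes $TV^\ep(v)+\frac\lambda2\|v-f^\ep\|_2^2$. Consequently
$$\|u^\ep-u\|_\infty\le C\ep^\alpha .$$
The constant depends only on $N$, $J$, $\lambda$, $\alpha$ and $\|f\|_{C^\alpha}$.
\end{theorem}

\begin{proof}
Take $G(r)=\lambda r^2/2$ in \eqref{reg}. Since $0\le\sqrt{\delta^2+|\nabla v|^2}-|\nabla v|\le\delta$ and the fidelity term is uniformly convex, $v_\delta\to u$ in $L^2$. By \eqref{regEL}, the function $w=v_\delta/\delta$ satisfies
$$H_w(x)=F(x,w(x)),\qquad F(x,\tau):=\lambda(\delta\tau-f_\delta(x)),\qquad |H_w|\le2\lambda\|f\|_\infty .$$
So the hypotheses of Lemma~\ref{consistency}(b) hold with $\Lambda$ independent of $\delta$. By Remark~\ref{limit}, $u$ has a calibration $\g$ with
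\begin{equation}\label{back}
\dv_m\g=c_J\ep\lambda\,(u-f^\ep),\qquad\|f^\ep-f\|_\infty\le C\ep^\alpha .
\end{equation}
The first assertion now follows from (F2), and the second from (F3).
\end{proof}

The rate $\ep^2$ cannot be improved, even for smooth data.

\begin{example}\label{ball}
Let $R=1/10$ and $B=B_R$. Let $u$ be smooth, radial and nonincreasing, equal to $1$ on $B$ and to $0$ outside $B_{2R}$. Let $z:=-\psi(|x|)\,x/|x|$, where $\psi\in C_c^\infty((0,4R))$, $0\le\psi\le1$, and $\psi=1$ on $[R,2R]$. Then $z\cdot\nabla u=|\nabla u|$, so $u$ is the local solution for the smooth datum $f:=u-\lambda^{-1}\dv z$. The divergence theorem and \eqref{green} give
$$\lambda\int_B(f-u)\,dx=TV(\chi_B),\qquad\lambda\int_B(f-u^\ep)\,dx\le TV^\ep(\chi_B).$$
Let $\omega_{N-1}$ be the volume of the unit ball of $\R^{N-1}$. For every $y\in\R^N$,
$$|B\triangle(B+y)|\le2\omega_{N-1}\int_0^{|y|}\Big(R^2-\frac{r^2}4\Big)_+^{\frac{N-1}2}dr\le2\omega_{N-1}R^{N-1}|y|\,\big(1-c\min\{|y|,R\}^2\big).$$
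Averaging over $y=\ep\xi$ gives $TV^\ep(\chi_B)\le TV(\chi_B)-c'\ep^2$. Hence $\lambda\int_B(u^\ep-u)\,dx\ge c'\ep^2$.
\end{example}

The calibration in \eqref{back} can be restricted to a point cloud. Assume that $J$ is bounded and supported in the unit ball, and that $\ep<1/2$. Let $x_1,\dots,x_n$ be independent uniform points of $\T^N$. Consider the weighted graph on these points with weights $w_{ij}:=J((x_i-x_j)/\ep)$ for $i\ne j$. Let $m^G$ be its random walk, with the weighted degree as reversible measure.

\begin{corollary}
In the setting of Theorem~\ref{uniform}, let $u^G$ minimize \eqref{model} for $m^G$, with $p=2$, datum $f$ and parameter $c_J\ep\lambda$. There is $C$, with the same dependence as in that theorem, such that if $n\ge2$ and $n\ep^N\ge C\log n$, then with probability at least $1-1/n$,
$$\max_i|u^G(x_i)-u(x_i)|\le C\Big(\ep^\alpha+\sqrt{\frac{\log n}{n\,\ep^{N+2}}}\Big).$$
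\end{corollary}

\begin{proof}
Fix a Borel version of the field $\g$ in \eqref{back}. Almost surely its restriction to the graph is a calibration of $u$, and \eqref{back} holds at every vertex. Condition on $x_i$. Then $\sum_jw_{ij}\g(x_i,x_j)$ and $\sum_jw_{ij}$ are sums of $n-1$ independent bounded variables, each of variance at most $C\ep^N$. Their means are $(n-1)\ep^N\dv_m\g(x_i)$ and $(n-1)\ep^N$. By Bernstein's inequality and a union bound, with the stated probability their ratio satisfies
$$|\dv_{m^G}\g(x_i)-\dv_m\g(x_i)|\le C\sqrt{\frac{\log n}{n\,\ep^N}}\qquad\text{for all }i.$$
Divide by $c_J\ep\lambda$, and apply (F2) and (F3) on the graph.
\end{proof}

\subsection{Thresholding Parameters}

For a measurable set with $0<|\Omega|<1$, let $\lambda(\Omega)\in(0,\infty]$ be the least $\lambda$ for which $\chi_\Omega$ minimizes $TV(v)+\lambda\|v-\chi_\Omega\|_1$. Define $\lambda_\ep(\Omega)$ in the same way with $TV^\ep$. Up to normalization, $\lambda_\ep(\Omega)$ is the threshold for exact reconstruction studied in \cite{MST}. An upper bound for it is a statement about exact minimality, so it does not follow from $\Gamma$-convergence.

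\begin{theorem}
Let $0<\alpha<2$ and $\lambda>0$. There is $C=C(N,J,\lambda,\alpha)$ such that, whenever $f\in L^\infty(\T^N)$ minimizes $TV(v)+\lambda\|v-f\|_1$, it also minimizes
$$TV^\ep(v)+(\lambda+C\ep^\alpha)\|v-f\|_1 .$$
Moreover, $\lambda_\ep(\Omega)\to\lambda(\Omega)$ as $\ep\to0$ for every measurable $\Omega$ with $0<|\Omega|<1$.
\end{theorem}

\begin{proof}
Put $\lambda':=\lambda+\ep^\alpha$, and take $G(r)=\lambda'\sqrt{\delta^2+r^2}$ in \eqref{reg}. Comparing $v_\delta$ with $f_\delta$ and using the minimality of $f$, we get, as $\delta\to0$,
$$TV(v_\delta)+\lambda'\|v_\delta-f\|_1\le TV(f)+o(1)\le TV(v_\delta)+\lambda\|v_\delta-f\|_1+o(1).$$
Hence $v_\delta\to f$ in $L^1$. By \eqref{regEL}, $|H_{v_\delta/\delta}|\le\lambda'\le\lambda+1$. Lemma~\ref{consistency}(a) and Remark~\ref{limit} give a calibration $\g$ of $f$ with $|\dv_m\g|\le c_J\ep(\lambda+C\ep^\alpha)$. By \eqref{green},
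$$TV^\ep(v)\ge TV^\ep(f)-(\lambda+C\ep^\alpha)\|v-f\|_1\qquad\text{for all }v\in L^1(\T^N).$$
This is the first assertion, and it implies $\limsup_{\ep\to0}\lambda_\ep(\Omega)\le\lambda(\Omega)$.

Conversely, suppose that $\lambda_\ep(\Omega)\le\lambda$ along a sequence $\ep\to0$. Then $TV^\ep(\chi_\Omega)\le TV^\ep(v)+\lambda\|v-\chi_\Omega\|_1$ for every $v$. Since $TV^\ep\to TV$ pointwise, the same inequality holds for $TV$. Thus $\lambda(\Omega)\le\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alliney, Digital filters as absolute norm regularizers, IEEE Trans. Signal Process. 40 (1992).

\bibitem{ABCRST} P. Alonso Ruiz, F. Baudoin, L. Chen, L. Rogers, N. Shanmugalingam and A. Teplyaev, Besov class via heat semigroup on Dirichlet spaces II: BV functions and Gaussian heat kernel estimates, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{AD} L. Ambrosio and S. Di Marino, Equivalent definitions of BV space and of total variation on metric measure spaces, J. Funct. Anal. 266 (2014).

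\bibitem{AGS1} L. Ambrosio, N. Gigli and G. Savar\'e, Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces, Rev. Mat. Iberoam. 29 (2013).

\bibitem{AGS2} L. Ambrosio, N. Gigli and G. Savar\'e, Metric measure spaces with Riemannian Ricci curvature bounded from below, Duke Math. J. 163 (2014).

\bibitem{AMRT} F. Andreu, J. M. Maz\'on, J. D. Rossi and J. Toledo, A nonlocal $p$-Laplacian evolution equation with Neumann boundary conditions, J. Math. Pures Appl. 90 (2008).

\bibitem{At} H. Attouch, Variational Convergence for Functions and Operators, Pitman, 1984.

\bibitem{BL} D. Bakry and M. Ledoux, L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, Invent. Math. 123 (1996).

\bibitem{Bo} C. Borell, Geometric bounds on the Ornstein--Uhlenbeck velocity process, Z. Wahrsch. Verw. Gebiete 70 (1985).

\bibitem{BH} N. Bouleau and F. Hirsch, Dirichlet Forms and Analysis on Wiener Space, de Gruyter, 1991.

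\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, Another look at Sobolev spaces, in Optimal Control and Partial Differential Equations, IOS Press, 2001.

\bibitem{BPP} C. Brena, E. Pasqualetto and A. Pinamonti, Sobolev and BV functions on RCD spaces via the short-time behaviour of the heat kernel, Adv. Calc. Var. 17 (2024).

\bibitem{Br} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.

\bibitem{Ca} X. Cabr\'e, Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory, Ann. Mat. Pura Appl. 199 (2020).

\bibitem{CE} T. F. Chan and S. Esedo\=glu, Aspects of total variation regularized $L^1$ function approximation, SIAM J. Appl. Math. 65 (2005).

\bibitem{Da} J. D\'avila, On an open question about functions of bounded variation, Calc. Var. Partial Differential Equations 15 (2002).

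\bibitem{DPM} N. De Ponti and A. Mondino, Sharp Cheeger--Buser type inequalities in $RCD(K,\infty)$ spaces, J. Geom. Anal. 31 (2021).

\bibitem{DM} O. Dom\'inguez and M. Milman, Quantitative $\Gamma$-convergence: a variational extrapolation framework, arXiv:2610.06645.

\bibitem{EO} S. Esedo\=glu and F. Otto, Threshold dynamics for networks with arbitrary surface tensions, Comm. Pure Appl. Math. 68 (2015).

\bibitem{ES} L. C. Evans and J. Spruck, Motion of level sets by mean curvature I, J. Differential Geom. 33 (1991).

\bibitem{GMT} N. Garc\'ia Trillos, R. Murray and M. Thorpe, From graph cuts to isoperimetric inequalities: convergence rates of Cheeger cuts on data clouds, Arch. Ration. Mech. Anal. 244 (2022).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{Gi} E. Giusti, Minimal Surfaces and Functions of Bounded Variation, Birkh\"auser, 1984.

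\bibitem{LPZ} P. Lahti, A. Pinamonti and X. Zhou, A characterization of BV and Sobolev functions via nonlocal functionals in metric spaces, Nonlinear Anal. 241 (2024).

\bibitem{LL} T. Laux and J. Lelmi, Large data limit of the MBO scheme for data clustering: $\Gamma$-convergence of the thresholding energies, arXiv:2112.06737.

\bibitem{Le} M. Ledoux, Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space, Bull. Sci. Math. 118 (1994).

\bibitem{Ma} F. Maggi, Sets of Finite Perimeter and Geometric Variational Problems, Cambridge University Press, 2012.

\bibitem{MMS} N. Marola, M. Miranda Jr. and N. Shanmugalingam, Characterizations of sets of finite perimeter using heat kernels in metric spaces, Potential Anal. 45 (2016).

\bibitem{MST} J. M. Maz\'on, M. Solera and J. Toledo, $(BV,L^p)$-decomposition, $p=1,2$, of functions in metric random walk spaces, arXiv:1907.10650.

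\bibitem{MPPP} M. Miranda Jr., D. Pallara, F. Paronetto and M. Preunkert, Short-time heat flow and functions of bounded variation in $\R^N$, Ann. Fac. Sci. Toulouse Math. 16 (2007).

\bibitem{Mo} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, Arch. Ration. Mech. Anal. 98 (1987).

\bibitem{MN} E. Mossel and J. Neeman, Robust optimality of Gaussian noise stability, J. Eur. Math. Soc. 17 (2015).

\bibitem{Ne} J. Neeman, Testing surface area with arbitrary accuracy, Proceedings of the 46th ACM Symposium on Theory of Computing, 2014.

\bibitem{Pa} V. Pagliari, Halfspaces minimise nonlocal perimeter: a proof via calibrations, Ann. Mat. Pura Appl. 199 (2020).

\bibitem{Po} A. C. Ponce, A new approach to Sobolev spaces and connections to $\Gamma$-convergence, Calc. Var. Partial Differential Equations 19 (2004).

\bibitem{ROF} L. Rudin, S. Osher and E. Fatemi, Nonlinear total variation based noise removal algorithms, Physica D 60 (1992).

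\end{thebibliography}

\end{document}
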